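# The identity operator as a cohomological test vector for $\mathrm{GL}_{2n}(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang, Lin and Tian defined a twisted linear period $\Lambda_{s,\chi}$ on every essentially tempered cohomological representation $\Pi$ of $\mathrm{GL}_{2n}(\mathbb R)$. They constructed a vector in the minimal $K$-type whose period is exactly $L(s,\Pi\otimes\chi)$. We give a short proof of their theorem. The test vector comes from the identity operator on the representation of $\mathrm{Spin}(2n)$ whose highest weight is half that of the minimal $K$-type. Non-vanishing reduces to the fact that a rank-one projection has trace $1$.

## 1. Introduction

### Previous results

Arithmetic applications of the Friedberg–Jacquet integral [FJ] require its archimedean factor to be non-zero on the minimal $K$-type. Sun [Su, Theorem 5.1] proved this by cohomological induction, with a test vector that may depend on $s$.

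Chen, Jiang, Lin and Tian [CJLT, Theorem 1.2] introduced the period $\Lambda_{s,\chi}$ and found an explicit vector in the minimal $K$-type, independent of $s$, whose period is the $L$-factor. The first proof used differential operators and invariant theory. The published proof is already a simplification of it (see [LT, §1]), and is the simplest earlier proof known to me.

Lin and Tian [LT] treated the complex case. Jiang, Sun and Tian [JST] obtained uniform test vectors for the Friedberg–Jacquet integral itself. The non-vanishing results of [CJLT, LT] are an input to the work [JLST] on the Blasius–Deligne conjecture.

### What is new

The theorem proved here is [CJLT, Theorem 1.2], including its explicit vector. What is new is the construction of the test vector, which replaces Section 4 of [CJLT], the part its authors call the most technical.

That section builds one invariant function for each exterior power of $\mathbb C^{2n}$ up to the $n$-th. It multiplies these functions, using Cartan components and Peter–Weyl duality for disconnected groups to control the $K$-type. It then corrects the product by two determinant functions, in four parity cases. Two observations remove these steps.

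1. The period is an integral over the connected group $\mathrm{SO}(n)\times \mathrm{SO}(n)$. So no sign characters have to be matched, and one vector serves all $s$ and all $\chi$.
2. The entries of the highest weight $N$ of the minimal $K$-type have the same parity. So $N/2$ is the highest weight of a representation $V$ of $\mathrm{Spin}(2n)$. Under twisted conjugation on $\mathrm{End}(V)$, the identity is fixed by $\mathrm{SO}(n)\times \mathrm{SO}(n)$, and the projection onto the highest weight line is a highest weight vector of weight $N$. Their inner product is $1$.

Apart from the standard facts needed to state the theorem, the proof uses only the theorem of the highest weight and the Iwasawa integration formula. It uses no lemma of [CJLT], no invariant theory, no branching law such as the Cartan–Helgason theorem, and no uniqueness theorem for linear periods.

### Credit for the ingredients

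The functional, and the argument for its equivariance in Step 1, are from [CJLT, §3.2]. The $\mathrm{GL}_2$ calculation in Step 2 is classical [JL, Po]. Both are included for completeness.

The map $k\mapsto k\theta(k)^{-1}$ is Cartan's embedding of a symmetric space. Obtaining spherical vectors from an identity operator is a classical device, which I know from [DP, §1]. Matrix coefficients of $W^*\otimes W$, with the untwisted action, occur in [CJLT, Proposition 4.6]. For the pair $(\mathrm{GL}_n(\mathbb C),\mathrm{GL}_n(\mathbb R))$, Wang [Wa] evaluates a similar compact period using the Cartan–Helgason theorem and positivity.

## 2. The theorem

### Groups

Put
$$G=\mathrm{GL}_{2n}(\mathbb R),\qquad K=\mathrm O(2n),\qquad K^0=\mathrm{SO}(2n),$$
and consider the block diagonal subgroups
$$H=\mathrm{GL}_n(\mathbb R)\times \mathrm{GL}_n(\mathbb R),\qquad C=\mathrm{SO}(n)\times\mathrm{SO}(n).$$
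Compact groups carry Haar measures of mass $1$.

Let $R_j$ be the plane with ordered basis $e_j,e_{n+j}$. Let $P$ be the stabilizer of the flag $R_1\subset R_1\oplus R_2\subset\cdots$. Its Levi subgroup is $\prod_j\mathrm{GL}(R_j)=\mathrm{GL}_2(\mathbb R)^n$.

The paper [CJLT] uses the standard parabolic subgroup $wPw^{-1}$, where $we_j=e_{2j-1}$ and $we_{n+j}=e_{2j}$. A function $f$ in their induced model corresponds to $g\mapsto f(wg)$ in ours. This removes $w$ from all formulas.

Let $T=\prod_j\mathrm{SO}(R_j)$, a maximal torus of $K^0$. The weight $\mu=(\mu_1,\dots,\mu_n)$ is the character $t\mapsto t^\mu=e^{i\sum\mu_j\vartheta_j}$, where $t$ acts on $R_j$ by
$$\begin{pmatrix}\cos\vartheta_j&\sin\vartheta_j\\-\sin\vartheta_j&\cos\vartheta_j\end{pmatrix}.$$
We use the usual positive roots, so that $\mu$ is dominant if $\mu_1\ge\dots\ge\mu_{n-1}\ge|\mu_n|$.

### The representation

Let $\Pi$ be an irreducible essentially tempered Casselman–Wallach representation of $G$ with
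$$H^*(\mathfrak g,K^0\mathbb R_{>0};\Pi\otimes F^\vee)\neq0$$
for some irreducible algebraic representation $F$. The classification of such representations ([Cl, §3], [GR, §3.4]) gives integers $m$ and
$$N_1>\dots>N_n\ge2,\qquad N_j\equiv m \pmod 2, \tag{1}$$
such that
$$\Pi=\mathrm{Ind}_P^G\,\sigma,\qquad \sigma=\sigma_1\widehat\otimes\cdots\widehat\otimes\,\sigma_n,\qquad \sigma_j=D_{N_j-1}\otimes|\det|^{m/2}.$$
The induction is normalized. The relative discrete series representation $\sigma_j$ has $\mathrm{SO}(2)$-weights $\pm N_j,\pm(N_j+2),\dots$, each occurring once. Its central character is $\omega(a)=a^m$.

The minimal $K$-type of $\Pi$ occurs once [Vo, Theorem 4.9]. It is $\tau\cong\mathrm{Ind}_{K^0}^K E_N$, where $E_N$ is the irreducible representation of $K^0$ with highest weight $N=(N_1,\dots,N_n)$. Its vectors are called *cohomological*. Every copy of $E_N$ in $\Pi$ lies in $\tau$, because its $K$-span is a quotient of the irreducible representation $\mathrm{Ind}_{K^0}^KE_N$.

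### The period

Let $\chi$ be a character of $\mathbb R^\times$, with $\chi(a)=a^z$ for $a>0$. Put $\chi_s=\chi|\cdot|^{s-1/2}$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. Then
$$L(s,\Pi\otimes\chi)=\prod_jL(s,\sigma_j\otimes\chi),\qquad L(s,\sigma_j\otimes\chi)=\Gamma_{\mathbb C}\Big(s+z+\frac{N_j+m-1}{2}\Big).$$

Fix a Whittaker model $x\mapsto W_x$ of each $\sigma_j$ for $\psi(t)=e^{2\pi it}$. The Hecke integral
$$\lambda_j(x)=\int_{\mathbb R^\times}W_x\begin{pmatrix}a&\\&1\end{pmatrix}\chi_s(a)\,\frac{da}{|a|}$$
converges absolutely for $\operatorname{Re}s\gg0$ and continues meromorphically. Away from the poles of $L(s,\sigma_j\otimes\chi)$ it is a continuous functional on $\sigma_j$ ([JL, §5], [J, §2]). Since $\Gamma$ has no zeros, $\lambda=\bigotimes_j\lambda_j$ is a continuous functional on $\sigma$ whenever $s$ is not a pole of $L(s,\Pi\otimes\chi)$.

Define a character of $H$ and a functional on $\Pi$ by
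$$\xi_{s,\chi}(h_1,h_2)=\chi_s(\det h_1)^{-1}\,(\chi_s\omega)(\det h_2),$$
$$\Lambda_{s,\chi}(f)=\int_{K\cap H}\xi_{s,\chi}(k)^{-1}\,\lambda(f(k))\,dk .$$
This is the functional of [CJLT, §3.2]. The standard normalization of $\psi$ is implicit there in the exact $\mathrm{GL}_2$ formula. Replacing $\psi(t)$ by $\psi(ct)$ multiplies $\Lambda_{s,\chi}$ by $\chi_s(c)^{-n}$.

### The vector

Let $\theta$ be conjugation by $J=\mathrm{diag}(1_n,-1_n)$. It fixes $C$ pointwise. It inverts $T$, because $J$ is a reflection on each plane $R_j$. It lifts to an automorphism of the double cover $\mathrm{Spin}(2n)\to K^0$, and the lift fixes the kernel $\{\pm1\}$. We write $\tilde k$ for either lift of $k\in K^0$.

The highest weights of irreducible representations of $\mathrm{Spin}(2n)$ are the dominant elements of $\mathbb Z^n\cup(\frac12+\mathbb Z)^n$ [Kn, Theorem 5.110]. By (1), $N/2$ is one of them. Let $(\rho,V)$ be the corresponding unitary representation, and let $u$ be a unit highest weight vector. Put
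$$\phi(k)=\big\langle\rho\big(\tilde k\,\theta(\tilde k)^{-1}\big)u,\;u\big\rangle\qquad(k\in K^0).$$
This does not depend on the lift. Inner products are linear in the first variable.

Let $v=v_1\otimes\dots\otimes v_n$, where $v_j\in\sigma_j$ is the vector of weight $N_j$ with $W_{v_j}(1)=2e^{-2\pi}$. Step 2 shows that this normalization is possible. Finally, put
$$D=\{\mathrm{diag}(\pm1,\dots,\pm1,1_n)\}\cap K^0\subset C,\qquad \varepsilon=\mathrm{diag}(-1,1,\dots,1).$$

**Theorem.**

**(a)** *If $s$ is not a pole of $L(s,\Pi\otimes\chi)$, then $\Lambda_{s,\chi}\in\mathrm{Hom}_H(\Pi,\xi_{s,\chi})$.*

**(b)** *The formula*
$$f^\circ(k)=2^{1-n}\sum_{d\in D}\phi(dk)\,\sigma(d)v\qquad(k\in K^0)$$
*defines a cohomological vector $f^\circ\in\Pi$, independent of $s$ and $\chi$. The vector $f_\chi=\frac12\big(f^\circ+\chi(-1)\Pi(\varepsilon)f^\circ\big)$ is also cohomological. For every $\chi$,*
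$$\Lambda_{s,\chi}(f^\circ)=\Lambda_{s,\chi}(f_\chi)=L(s,\Pi\otimes\chi)$$
*as meromorphic functions of $s$.*

Section 3 is the whole proof. Section 4 writes $\phi$ as a polynomial and checks that $f_\chi$ is exactly the vector named in [CJLT, Theorem 1.2].

## 3. Proof

Fix $\chi$, fix $s$ not a pole of $L(s,\Pi\otimes\chi)$, and write $\xi=\xi_{s,\chi}$.

### Step 1. Equivariance and reduction to $C$

The group $Q=P\cap H$ consists of the pairs of upper triangular matrices. Let $b\in Q$ have diagonal $(a_1,\dots,a_n,a_1',\dots,a_n')$. Its Levi component in $P$ is $(\mathrm{diag}(a_j,a_j'))_j$. A change of variable in each Hecke integral, followed by meromorphic continuation, gives
$$\lambda\circ\sigma(b)=\xi(b)\,\lambda. \tag{2}$$
The modular characters satisfy
$$\delta_P(b)^{1/2}=\prod_{i<j}\left|\frac{a_ia_i'}{a_ja_j'}\right|=\delta_Q(b).$$
Hence, for $f\in\Pi$, the function $\Phi_f(h)=\xi(h)^{-1}\lambda(f(h))$ on $H$ satisfies $\Phi_f(bh)=\delta_Q(b)\Phi_f(h)$.

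On continuous functions $\Phi$ with this transformation law, $\int_{K\cap H}$ is invariant under right translation by $H$. Indeed, $\Phi(h)=\int_Q\Psi(bh)\,d_\ell b$ for some $\Psi\in C_c(H)$, and the Iwasawa integration formula [Kn, §VIII.4] gives $\int_{K\cap H}\Phi=\int_H\Psi$.

Since $\Phi_{\Pi(h_0)f}(h)=\xi(h_0)\Phi_f(hh_0)$, the functional $\Lambda_{s,\chi}$ is $\xi$-equivariant. It is bounded by the continuous seminorm $f\mapsto\sup_{k\in K}|\lambda(f(k))|$. This proves (a).

The function $\Phi_f$ is left invariant under the diagonal sign matrices, and these meet every component of $K\cap H$. Also $\xi$ is trivial on $C$. Therefore
$$\Lambda_{s,\chi}(f)=\int_C\lambda(f(c))\,dc. \tag{3}$$

### Step 2. The $\mathrm{GL}_2$ integral

Let $x\in\sigma_j$ be a non-zero vector of weight $N_j$, and put $y(a)=W_x(\mathrm{diag}(a,1))$. Since $N_j-2$ is not a weight of $\sigma_j$, the vector $x$ is killed by the lowering operator
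$$\begin{pmatrix}1&-i\\-i&-1\end{pmatrix}=2E_{11}-1_2-2iE_{12}+i(E_{12}-E_{21}).$$
Applying $E_{11}$, $1_2$, $E_{12}$ and $E_{12}-E_{21}$ to $x$ replaces $y$ by $ay'$, $my$, $2\pi iay$ and $iN_jy$, respectively. Thus $2ay'=(N_j+m-4\pi a)y$, and
$$y(a)=c_\pm|a|^{(N_j+m)/2}e^{-2\pi a}\qquad(\pm a>0).$$

Convergence of the Hecke integral forces $c_-=0$. Then $c_+\ne0$, since otherwise $W_x=0$ by the Iwasawa decomposition. The vector $v_j$ is the one with $c_+=2$. Euler's integral gives $\lambda_j(v_j)=L(s,\sigma_j\otimes\chi)$, first for $\operatorname{Re}s\gg0$ and then by continuation. By (2), and because $D\subset Q\cap C$,
$$\lambda(\sigma(d)v)=\lambda(v)=L(s,\Pi\otimes\chi)\qquad(d\in D). \tag{4}$$

### Step 3. The identity operator

Give $\mathrm{End}(V)$ the inner product $\langle X,X'\rangle=\operatorname{tr}(XX'^*)$. Let $K^0$ act on it unitarily by
$$k*X=\rho(\tilde k)\,X\,\rho(\theta\tilde k)^{-1}.$$
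The choice of lift does not matter, because $\rho(-1)$ is a scalar. Let $I$ be the identity operator, and let $p$ be the orthogonal projection onto $\mathbb Cu$.

**Lemma.** *The vector $I$ is fixed by $C$, the vector $p$ is a highest weight vector of weight $N$, and $\langle I,p\rangle=1$.*

*Proof.* An element $Y$ of the Lie algebra acts by $X\mapsto\rho(Y)X-X\rho(\theta Y)$.

For $Y\in\operatorname{Lie}C$ we have $\theta Y=Y$. The action is then a commutator, which kills $I$. Since $C$ is connected, it fixes $I$.

For $Y\in\operatorname{Lie}T$ we have $\theta Y=-Y$, so the action is $X\mapsto\rho(Y)X+X\rho(Y)$. Take an orthonormal weight basis $u_1=u,u_2,\dots$ of $V$, with weights $\nu_1=N/2,\nu_2,\dots$. The matrix unit $u_au_b^*$ has weight $\nu_a+\nu_b$, which is at most $N$ in the dominance order. The projection $p=u_1u_1^*$ has weight $N$, so every positive root vector kills it.

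Finally, $\langle I,p\rangle=\operatorname{tr}p=1$. ∎

By the theorem of the highest weight, $p$ generates an irreducible subrepresentation $E\cong E_N$ of $\mathrm{End}(V)$.

### Step 4. The test vector and its period

We have $G=PK^0$, and $S:=P\cap K^0=T\rtimes D$. Restriction to $K^0$ therefore identifies $\Pi$ with the space of smooth functions $f:K^0\to\sigma$ satisfying $f(xk)=\sigma(x)f(k)$ for $x\in S$. For $X\in\mathrm{End}(V)$, the formula
$$f_X(k)=\int_S\langle (xk)*X,\,p\rangle\,\sigma(x)^{-1}v\,dx$$
defines such a function.

The map $X\mapsto f_X$ is $K^0$-equivariant. It vanishes on the invariant subspace $E^\perp$, because $p\in E$. Its image is therefore a quotient of $E_N$, so **every $f_X$ lies in $\tau$**.

Both $p$ and $v$ have weight $N$. Replacing $x$ by $tx$, with $t\in T$, multiplies the scalar factor of the integrand by $t^N$ and the vector factor by $t^{-N}$. So the integral is an average over $D$, whose elements satisfy $d^{-1}=d$:
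$$f_X(k)=2^{1-n}\sum_{d\in D}\langle (dk)*X,\,p\rangle\,\sigma(d)v .$$
Since $\langle k*I,p\rangle=\phi(k)$, we have $f^\circ=f_I\in\tau$.

By the Lemma, $\phi=1$ on $C$. As $D\subset C$, equations (3) and (4) give
$$\Lambda_{s,\chi}(f^\circ)=2^{1-n}\sum_{d\in D}\lambda(\sigma(d)v)\int_C\phi(dc)\,dc=L(s,\Pi\otimes\chi).$$

Finally, $\varepsilon\in K\cap H$ and $\xi(\varepsilon)=\chi(-1)$. Thus $f_\chi\in\tau$, and by (a) it has the same period as $f^\circ$. These identities hold at every $s$ that is not a pole, so they hold as identities of meromorphic functions. This proves (b). ∎

## 4. A closed formula, and the vector of [CJLT]

Let $Z=(1_n,\,-i1_n)$, an $n\times2n$ matrix. For $k\in K$, write $Zk=(A,B)$ with square blocks $A$ and $B$. Then
$$AA^t+BB^t=ZZ^t=0. \tag{5}$$
Let $\Delta_j$ denote the leading principal minor of size $j$.

**Proposition.** *For $k\in K^0$ we have $\det(iB)=\det A$ and*
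$$\phi(k)=(\det A)^{N_n}\prod_{j<n}\Delta_j(AA^t)^{(N_j-N_{j+1})/2}. \tag{6}$$

*Proof.* In each identity, both sides are real analytic on the connected group $K^0$ and equal $1$ at $k=1$. So it suffices to compare their squares. For the first identity this follows from (5).

For the second, put $z_j=(e_j+ie_{n+j})/\sqrt2$ and $N_{n+1}=0$. The vectors
$$u\otimes u\qquad\text{and}\qquad\bigotimes_{j=1}^n(z_1\wedge\dots\wedge z_j)^{\otimes(N_j-N_{j+1})}$$
are unit highest weight vectors of weight $N$. They therefore have the same diagonal matrix coefficient.

Evaluate this coefficient at $\tilde k\theta(\tilde k)^{-1}$, whose image in $K^0$ is $x=kJk^tJ$. By (5),
$$\big(\langle xz_b,z_a\rangle\big)_{a,b}=\tfrac12Zx\bar Z^t=\tfrac12(Zk)J(Zk)^t=\tfrac12(AA^t-BB^t)=AA^t.$$
Hence $\phi(k)^2=\prod_{j\le n}\Delta_j(AA^t)^{N_j-N_{j+1}}$, which is the square of (6). ∎

The comparison with [CJLT] uses only their definitions. At the point $wk$, their functions $f_{W_j}$, $F_{\rm left}$ and $F_{\rm right}$ are $\Delta_j(AA^t)$, $\det A$ and $\det(iB)$. Choose $\alpha,\beta\in\{0,1\}$ with $(-1)^\alpha=\chi(-1)$ and $(-1)^\beta=(\chi\omega)(-1)$. In all four cases, the function defined in their Theorem 4.12 is
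$$\varphi(k)=(\det A)^{N_n-\beta}\det(iB)^\beta\prod_{j<n}\Delta_j(AA^t)^{(N_j-N_{j+1})/2}.$$
Their weight vectors in $\sigma_j$ are our $v_j/2$. So, with $\tilde D=D\cup\varepsilon D$, the vector of their Corollary 4.13 is
$$k\longmapsto 2^{-n}\sum_{d\in\tilde D}\varphi(dk)\,\sigma(d)v\qquad(k\in K). \tag{7}$$

By the Proposition, $\varphi=\phi$ on $K^0$. Right multiplication by $\varepsilon$ negates one column of $A$ and fixes $B$. Since $N_n-\beta\equiv\alpha\pmod 2$, it multiplies $\varphi$ by $\chi(-1)$. Extending $\phi$ by zero to $K$, we obtain
$$\varphi(k)=\phi(k)+\chi(-1)\phi(k\varepsilon).$$
We also have
$$f^\circ(k)=2^{1-n}\sum_{d\in\tilde D}\phi(dk)\,\sigma(d)v\qquad\text{for all }k\in K,$$
because this holds on $K^0$ and both sides transform by $\sigma(\varepsilon)$ under $k\mapsto\varepsilon k$. Therefore (7) equals
$$\tfrac12\big(f^\circ+\chi(-1)\Pi(\varepsilon)f^\circ\big)=f_\chi .$$
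This gives [CJLT, Theorem 1.2] with the same functional and the same vector.
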